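\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\us}{u_\star}
\newcommand{\om}{\omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Resolving clustered sources in random media with convex optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the recovery of point sources in a random medium by $l_1$ deblurring of their coherent interferometric (CINT) image. Borcea and Kocyigit proved that the minimizer is approximately supported near the sources, if these are several resolution lengths apart and the data are exact. We prove that in their model the same optimization recovers the sources exactly, with no minimum separation, from finitely many scattered samples of the image. With noisy data, the error in a weak norm is linear in the noise. The sampling rate and the stability constant are governed by the largest number $m$ of sources in a resolution cell, however many sources there are in total. Details of size $r$ are recovered with noise amplification $r^{-2m}$, and this exponent is attained. The analysis extends to every dimension, to kernels that do not factorize and to low-pass data. There it addresses questions of Kurmanbek and Robeva and of Morgenshtern.
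\end{abstract}

\section{Introduction}
An array that listens to distant sources through a heterogeneous medium records wavefronts distorted by many weak inhomogeneities. The medium is unknown and is modeled as random, so an imaging method is useful only if its output changes little from one realization to the next. Coherent interferometry (CINT) \cite{BPT} achieves this by backpropagating local cross-correlations of the recordings. The price is an image in which each source appears as a wide spot.

Borcea and Kocyigit \cite{BK} computed the shape of the spot and proposed to remove it by $l_1$ optimization. Their main theorem concerns exact data and sources separated by more than the CINT resolution. It bounds the fraction of the minimizer that lies away from the sources by a quantity that decays with the separation but never vanishes. It does not say whether two sources in one spot can be told apart. Later work \cite{BK2,BG} resolves such sources, up to a rigid motion, by replacing the image with a two-point CINT function. Here we keep both the image and the optimization of \cite{BK}.

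For amplitudes of arbitrary sign, exact recovery by convex optimization is known under a separation condition, from Fourier data \cite{CFG} and from samples of a Gaussian blur \cite{BFG,MBF}. The unknowns in CINT are intensities, and for nonnegative unknowns three lines of work dispense with separation. The first uses Chebyshev systems \cite{dCG,SRR,EBT,KR}. In $n$ dimensions, Kurmanbek and Robeva \cite{KR} recover $N_s$ sources from a grid of $(2N_s+1)^n$ samples if the kernel is a tensor product, and ask what happens when it is not. The broadband CINT kernel is not. The second line, which goes back to Donoho \cite{Do}, bounds the error in terms of the local number of sources. Morgenshtern and Cand\`es \cite{MC} and Bendory \cite{Be} treat sources on a grid in one and two dimensions, with data on the same grid. Morgenshtern \cite{Mo} allows arbitrarily fine grids for low-pass data in one dimension. He needs a separation at the target resolution, and leaves open its removal and the extension to two dimensions. The third line studies support recovery for a shrinking cluster, in one dimension \cite{DDP} or for a pair of sources in higher dimensions \cite{PP}. Most recently, Diab and Batenkov \cite{DB} found the min-max rate in every dimension, for Fourier data and well separated clusters on a grid.

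We prove that the optimization in \cite{BK} is exact and stable in both the narrowband and the broadband regime. The only assumption on the source locations is a bound on their number per resolution cell. They need not form separated clusters or lie on a grid, the samples may be scattered, and no sign constraint is added. The proof bounds a smooth test function from above by polynomials that touch it at the sources. This is the idea of the Chebyshev--Markov--Stieltjes inequalities, used for mixtures on the line by Wu and Yang \cite{WY}. In several variables we obtain the polynomials from Kergin interpolation \cite{Ke,MM}, whose good behavior at colliding nodes was exploited in \cite{AL,To}. The step that we add is to glue these majorants together. This shows that the error is controlled by its own low frequencies near the sources, and these can be read from the samples.

We recall the model in section \ref{s:form} and normalize it in section \ref{s:setup}. Section \ref{s:kernel} gives the properties of the kernel that we need. The results and the main proofs are in section \ref{s:res}, and section \ref{s:sum} is a summary.

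\section{Formulation of the inverse problem}\label{s:form}
\subsection{The CINT model}
An array of aperture $a$ images a rectangular prism $\fD$ at range $L$. Points of $\fD$ are written $\vec z=(\bm z,z_3)$, with cross-range $\bm z\in[-D/2,D/2]^2$, where $D\lesssim a$, and range $z_3$ in an interval of length $D_3$. Let $R$ and $R_3$ be the CINT resolution lengths in cross-range and range. By \cite[section 4.3]{BK}, and up to a constant that we set to one, a source of unit intensity at $\vec z$ contributes to the image at $\vec y$ the amount
\begin{equation}\label{e:nb}
\cM_{\vec y,\vec z}=\exp\Big[-\frac{|\bm z-\bm y|^2}{2R^2}-\frac{(z_3-y_3)^2}{2R_3^2}\Big]
\end{equation}
in the narrowband regime, and
\begin{equation}\label{e:bb}
\cM_{\vec y,\vec z}=\frac1{\sqrt\beta}\exp\Big[-\frac{|\bm z-\bm y|^2}{2R^2}-\frac{\big(z_3-y_3+\frac{|\bm z|^2-|\bm y|^2}{2L}\big)^2}{2\beta R_3^2}\Big],\qquad \beta=1+\frac{|\bm z-\bm y|^2}{2\theta^2R^2},
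\end{equation}
in the broadband regime. Here $\theta=6LR_3/(aR)$ is of order one.

We take this linear model as given. It omits additive noise, the random fluctuations of the image, and the interference between sources. The interference matters only at distances of the order of the much finer resolution in the homogeneous medium. We count all three effects as data error.

\subsection{The optimization problem}
The unknown is a nonnegative measure $u$ on a set $Y\subset\fD$ of $N_s$ points. The image is sampled on a finite set $\Lambda$. For a finite real measure $\nu$, let $\|\nu\|_1$ be its total variation and $\cM\nu$ the vector with entries $\int\cM_{\vec y,\vec z}\,d\nu(\vec z)$, for $\vec y\in\Lambda$. The data $\bm d$ satisfy $\|\cM u-\bm d\|_p\le\delta$ for some $p\in[1,\infty]$, and $\us$ is any solution of
\begin{equation}\label{e:opt}
\min_\nu\|\nu\|_1\quad\text{such that}\quad\|\cM\nu-\bm d\|_p\le\delta .
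\end{equation}
The minimum is over real measures on a mesh that contains $Y$, or on all of $\fD$. The analysis in \cite{BK} is for a mesh and $\delta=0$, and the simulations there use $p=2$.

Our error bounds use only the inequalities
\begin{equation}\label{e:two}
\|\us\|_1\le\|u\|_1,\qquad\|\cM(\us-u)\|_p\le2\delta .
\end{equation}
They therefore also cover sources off the mesh, provided $\delta$ is large enough that moving each source to the nearest mesh point gives a feasible measure.

\section{Setup of the analysis}\label{s:setup}
\subsection{Normalized coordinates}
We let $T\vec z=(\bm z/R,z_3/R_3)$ in the narrowband regime and
\[
T\vec z=\Big(\frac{\bm z}R,\ \frac{z_3+|\bm z|^2/(2L)}{R_3}\Big)
\]
in the broadband regime. Both \eqref{e:nb} and \eqref{e:bb} then become exact convolutions, $\cM_{\vec y,\vec z}=K(T\vec y-T\vec z)$. For $x=(x',x_3)\in\RR^2\times\RR$ the two kernels are
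\begin{equation}\label{e:K}
K(x)=e^{-|x|^2/2}\qquad\text{and}\qquad K(x)=\frac1{\sqrt{\beta(x)}}\exp\Big[-\frac{|x'|^2}2-\frac{x_3^2}{2\beta(x)}\Big],\quad\beta(x)=1+\frac{|x'|^2}{2\theta^2}.
\end{equation}
We identify sets and measures with their images under $T$. This does not change \eqref{e:opt}. Distances and derivatives refer from now on to the new coordinates.

Set $\kappa=1$ in the narrowband regime and
\[
\kappa=\Big(1+\frac{RD}{LR_3}\Big)^{-1}=\Big(1+\frac{6D}{\theta a}\Big)^{-1}
\]
in the broadband regime. Suppose that the new coordinates of two points of $\fD$ differ by less than $\kappa\alpha$ each. Then their original cross-range coordinates differ by less than $\kappa\alpha R$, so the values of $|\bm z|^2/(2L)$ differ by at most $\kappa\alpha RD/L$. Their ranges therefore differ by less than $\alpha R_3$.

\subsection{Conventions}
Some arguments are carried out in $\RR^n$. The letters $C$ and $c$ denote positive constants that may change from line to line and depend only on $n$, $\kappa$ and, in the broadband regime, $\theta$. Cubes and prisms are open and parallel to the axes. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$.

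We write $|\nabla^kf|=\sup_{|v|=1}|\partial_v^kf|$. By Banach's theorem on symmetric multilinear forms, this is the operator norm of $\nabla^kf$. Cauchy's estimate reads $|\nabla^kf(x)|\le k!\,t^{-k}\sup_{|\zeta|\le t}|f(x+\zeta)|$, where $\zeta\in\mathbb C^n$.

We use the mollifiers of \cite[section 1.4]{Ho}. Fix a smooth probability density supported in the unit ball, rescale it to the ball of radius $r/q$, and let $\phi_{r,q}$ be its $q$-fold convolution power. It is supported in the ball of radius $r$. Placing each derivative on a different factor gives
\begin{equation}\label{e:moll}
|\nabla^k(f*\phi_{r,q})|\le(Cq/r)^k\sup|f|,\qquad0\le k\le q .
\end{equation}

\section{The CINT blurring kernel}\label{s:kernel}
We use two properties of the kernel. It is analytic, and its translates reproduce the wave packets
\[
G_\om(x)=e^{i\om\cdot x-|x|^2/4}
\]
with coefficients that decay in space.

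\begin{proposition}\label{p:K}
Let $s\ge1$ be arbitrary in the narrowband regime, and let $s=\theta/20$ in the broadband regime. Then $K$ is holomorphic in a neighborhood of $\{|\operatorname{Im}\zeta|\le2s\}$ and
\begin{equation}\label{e:K1}
\sup_{|\zeta|\le2s}|K(x+\zeta)|\le Ce^{2s^2-c|x|},\qquad x\in\RR^3 .
\end{equation}
Moreover, for every $\om\in\RR^3$ we have $G_\om=K*b_\om$, where
\begin{equation}\label{e:K2}
|b_\om(y)|\le Ce^{s^2+7|\om|^2-s|y|}.
\end{equation}
\end{proposition}

\noindent The proof is in appendix \ref{a:K}. The broadband kernel is analytic only in a strip, which is why our sampling condition is stronger in that regime.

\section{Resolution analysis}\label{s:res}
\subsection{Definitions}
We replace the separation of the sources by a local count, in the spirit of the Rayleigh regularity of \cite{Do,MC}.

\begin{definition}
The set $Y$ is $(m,\alpha)$-regular if, in the original coordinates, every prism of sides $\alpha R$, $\alpha R$, $\alpha R_3$ contains at most $m$ of its points.
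\end{definition}

\noindent By section \ref{s:setup}, this implies that in the normalized coordinates
\begin{equation}\label{e:cube}
\text{every cube of side $\kappa\alpha$ contains at most $m$ points of $Y$.}
\end{equation}
We set $W=m/\alpha$ and assume throughout that
\begin{equation}\label{e:alpha}
1\le\alpha\le\sqrt m,\qquad\text{and in the broadband regime also}\quad\alpha^2\log\alpha\le m .
\end{equation}
Thus $\alpha\le W\le m\le W^2$. The choice $\alpha=1$ is always allowed, and then $W=m$ is the number of sources per resolution cell. Every finite set is $(m,1)$-regular for some $m$. The separation assumed in \cite[Theorem 5.5]{BK} implies $(1,1)$-regularity.

\begin{definition}
The set $\Lambda$ is $\Gamma$-dense around $Y$ if every point within distance $\Gamma$ of $Y$ is within distance $1/\Gamma$ of $\Lambda$.
\end{definition}

\noindent An example is a Cartesian grid in $\fD$ with steps $cR/\Gamma$ and $cR_3/\Gamma$, when the sources are further than $\Gamma$ from the boundary. The proof in \cite[Appendix E]{BK} replaces sums over $\Lambda$ by integrals over the whole space, which corresponds to $\Gamma=\infty$.

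\begin{definition}
For a function $f\in C^{2m}(\RR^n)$ and a finite real measure $\mu$, let
\[
\|f\|_W=\max_{0\le k\le2m}W^{-k}\sup|\nabla^kf|,\qquad\|\mu\|_*=\sup_{\|f\|_W\le1}\Big|\int f\,d\mu\Big| .
\]
\end{definition}

\noindent This is a norm, and $\|\mu\|_*\le\|\mu\|_1$. Since $\mu$ is real, the supremum is the same over real and over complex $f$.

\subsection{Results}
Our main result is the following.

\begin{theorem}\label{t:main}
There is a constant $C$ with the following property. Let $Y$ be $(m,\alpha)$-regular and let $\Lambda$ be $\Gamma$-dense around $Y$, where
\begin{equation}\label{e:Gamma}
\Gamma=CW\ \text{ in the narrowband regime},\qquad\Gamma=CW^2\ \text{ in the broadband regime}.
\end{equation}
Then every solution of \eqref{e:opt} satisfies
\begin{equation}\label{e:main}
\|\us-u\|_*\le\varepsilon:=e^{CW^2}N_s^{1-1/p}\,\delta .
\end{equation}
In particular, if $\delta=0$ then $u$ is the unique solution.
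\end{theorem}

\noindent The constant does not depend on the distances between the sources, their intensities or the mesh. The factor $N_s^{1-1/p}$ only converts between norms and is absent for $p=1$. For fixed $m$, the sampling condition can be met with $O(N_s)$ samples. The corollary translates \eqref{e:main} into statements about resolution.

\begin{corollary}\label{c:main}
Under the same assumptions, let $0<r\le\alpha$.
\begin{enumerate}
\item[(a)] $|\us|(\{x:\dist(x,Y)\ge r\})\le(C\alpha/r)^{2m}\varepsilon$.
\item[(b)] If $Y$ is divided into groups whose open $r$-neighborhoods $V_i$ are disjoint, then
\[
\sum_i|\us(V_i)-u(V_i)|\le(C\alpha/r)^{2m}\varepsilon .
\]
\item[(c)] If $|f|\le1$ and $f$ is $1$-Lipschitz, then $|\int f\,d(\us-u)|\le C\alpha\|u\|_1(\varepsilon/\|u\|_1)^{1/(2m)}$.
\end{enumerate}
\end{corollary}

\noindent Parts (a) and (b) with $m=1$ correspond to Theorem 5.5 and Corollary 5.6 of \cite{BK}. The error terms there, which depend on the separation and persist for exact data, are replaced by a multiple of the noise. If the sources lie on a mesh with minimum spacing $h\le\alpha$, the choice $r=h/2$ gives $\|\us-u\|_1\le(C\alpha/h)^{2m}\varepsilon$.

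Favorable geometries give better exponents, by a different choice of test function in \eqref{e:main}. For instance, let $Y=\{\tau,2\tau,\dots,k\tau\}^3$ with $\tau\le1$, so that $m=k^3$. Take the test function $Q/(1+Q)$, where $Q=\sum_{i=1}^3\prod_{l=1}^k(x_i-l\tau)^2$. The proof of (a) then bounds the mass at distance at least $\tau/2$ from $Y$ by $C_m\tau^{-2k}\varepsilon$.

The next theorem allows any number of sources in a cluster, and also extended sources.

\begin{theorem}\label{t:clus}
Let $u$ be any finite nonnegative measure on $\fD$ and let $\us$ satisfy \eqref{e:two}. Let $\bar u$ be a nonnegative measure on a set $Y$ of $N_s$ points, where $Y$ and $\Lambda$ are as in Theorem \ref{t:main}. Then
\[
\|\us-u\|_*\le e^{CW^2}\big(N_s^{1-1/p}\delta+\|u-\bar u\|_*\big).
\]
\end{theorem}

\noindent Suppose that $u$ consists of clusters of radius $\epsilon$ and that each resolution cell meets at most one of them. By Carath\'eodory's theorem, each cluster has the same moments of degree less than $k$ as a nonnegative measure on at most $m=\binom{k+2}3$ of its points. Taylor's formula then gives $\|u-\bar u\|_*\le2(W\epsilon)^k\|u\|_1/k!$. With dense enough samples, the error due to clustering is thus $O(\epsilon^k)$ for any prescribed $k$. The bound in \cite[Theorem 5.7]{BK} does not tend to zero with $\epsilon$.

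We show next that three features of Theorem \ref{t:main} cannot be improved.

\begin{theorem}\label{t:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p=2$ and $\alpha=1$, and minimize over measures on $\fD$. Fix a set $\Lambda$ that satisfies the sampling condition of Theorem \ref{t:main}, with $m+1$ in place of $m$, around a ball in $\fD$. For all small $r$ there are $m$ sources in the ball, with $1\le\|u\|_1\le2$, and data with $\delta=O(r^{2m})$, for which $\us$ is a probability measure supported at distance at least $r$ from the sources.
\item[(b)] Let $D_3\ge WR_3$ and $N=\lfloor W^2\rfloor$. There are probability measures $v$ and $w$, with $(m,\alpha)$-regular supports of at most $N$ points, such that $\sup|K*(v-w)|\le2^{1-N}$ and $\|v-w\|_*\ge2\pi^{-2m}$.
\item[(c)] In the narrowband regime, let the points of $\Lambda$ have $N_3$ distinct ranges. Every segment of length $(N_3+1)/W$ in the range direction carries two distinct probability measures with $(m,\alpha)$-regular supports and the same data.
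\end{enumerate}
\end{theorem}

\noindent By (a), the exponent $2m$ is sharp for the $l_1$ minimizer. The min-max exponent $2m-1$ in \cite{DB} refers to methods that may use the cluster size. By (b), if $p=\infty$ and $\alpha\le\sqrt m/2$, no method can replace $e^{CW^2}$ in \eqref{e:main} by less than $2^N\pi^{-2m}/N\ge ce^{W^2/10}$. By (c), recovery fails on a grid with range step $4/W$, for sources that span about a quarter of the depth of $\fD$. So the narrowband sampling step has the optimal order.

The last two results do not involve CINT. In the first, $\cM\nu$ is the restriction of $K*\nu$ to $\Lambda$, and $\|\cdot\|_*$ is defined with $W=m/H$.

\begin{theorem}\label{t:gen}
For each dimension $n$ there is a constant $C_n$ with the following property. Let $K\in C^{2m+1}(\RR^n)$ be real, with $|\nabla^kK(x)|=O(|x|^{-n-1})$ at infinity for $k\le2m+1$. Let $H>0$ be such that $\hat K(\xi)\ne0$ for $|\xi|\le C_nm/H$. Then there are $\Gamma$ and $C'$, depending only on $K$, $m$ and $H$, such that the following hold for every $u\ge0$ whose support $Y$ has $N_s$ points, at most $m$ of them in any cube of side $H$.
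\begin{enumerate}
\item[(a)] If $\Lambda$ is $\Gamma$-dense around $Y$, then \eqref{e:two} implies $\|\us-u\|_*\le C'N_s^{1-1/p}\delta$.
\item[(b)] If $\Lambda$ is $\Gamma$-dense around a compact set $\Sigma\supset Y$, then every finite measure $\nu\ge0$ on $\Sigma$ satisfies $\|\nu-u\|_*\le C'\|\cM(\nu-u)\|_1$.
\end{enumerate}
\end{theorem}

\noindent If $\int K\ne0$, we may take $m=N_s$ and $H$ large. One finite set of samples then determines every configuration of $N_s$ sources in $\Sigma$, among all nonnegative measures on $\Sigma$. This answers the question in \cite{KR} for smooth decaying kernels, although without the explicit count $(2N_s+1)^n$.

\begin{theorem}\label{t:low}
There are constants $C_n$ and $C_n'$ with the following property. Let $u$ and $\nu$ be finite nonnegative measures on $\RR^n/\mathbb Z^n$. Suppose that the periodic extension of $u$ is supported on a set with at most $m$ points in any cube of side $C_nm/f_c$. Let $w$ be a measure with the same Fourier coefficients as $\nu-u$ at the integer frequencies $|l|\le f_c$. If $f_h\ge f_c$ and $g$ is a real trigonometric polynomial with frequencies $|l|\le f_h$, then
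\[
\|g*(\nu-u)\|_{L^1}\le(C_n'f_h/f_c)^{2m}\|g\|_{L^1}\|w\|_1 .
\]
\end{theorem}

\noindent If $\nu$ is the best nonnegative $l_1$ fit to noisy low-pass data, we can take for $w$ the filtered difference $\nu-u$, whose norm is at most twice that of the noise. The main theorem of \cite{Mo} is such an estimate for $n=1$ and the Fej\'er kernel. It has an extra factor $m^{2m+4}$ and assumes that the sources are $2/f_h$ apart. Theorem \ref{t:low} removes both and holds in every dimension. The price is that the cell size $1.87\,m/f_c$ of \cite{Mo} becomes $C_nm/f_c$.

\subsection{Proofs}
The main step does not involve the kernel. Let $Y\subset\RR^n$ be a finite set satisfying \eqref{e:cube}. For $j\in\mathbb Z^n$, let $Q_j$ be the cube of side $\kappa\alpha$ centered at $c_j=\kappa\alpha j/2$. For a set $\Sigma$, let $I(\Sigma)=\{j:Q_j\cap\Sigma\ne\emptyset\}$.

\begin{lemma}\label{l:low}
Let $u\ge0$ be supported on $Y$, let $\nu$ be a finite real measure, and put $\mu=\nu-u$ and $E=(\|\nu\|_1-\|u\|_1)_+$. For $I(Y)\subset I\subset\mathbb Z^n$ define
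\[
S(\om)=\sum_{j\in I}\Big|\int G_\om(x-c_j)\,d\mu(x)\Big| .
\]
There are constants $A,C\ge1$, depending only on $n$ and $\kappa$, such that
\begin{equation}\label{e:low}
\|\mu\|_*\le C^m\Big(E+\sup_{|\om|\le AW}S(\om)\Big).
\end{equation}
If $\nu\ge0$ and $I\supset I(\operatorname{supp}\nu)$, then \eqref{e:low} holds with $E$ replaced by $0$.
\end{lemma}

The second lemma compares the image with its samples. We fix $s=W$ in the narrowband regime and $s=\theta/20$ in the broadband regime, so that $c\le s\le CW$. For a finite real measure $\mu$ we write
\[
\cJ_\mu=K*\mu,\qquad\cJ^\sharp_\mu(y)=\sup_{\zeta\in\mathbb C^3,\,|\zeta|\le s}|\cJ_\mu(y+\zeta)|,\qquad\cJ_\mu^\Lambda(y)=\max_{z\in\Lambda,\,|z-y|\le s/2}|\cJ_\mu(z)| .
\]

\begin{lemma}\label{l:samp}
We have
\begin{equation}\label{e:max}
\int_{\RR^3}\cJ^\sharp_\mu\,dy\le e^{CW^2}\|\mu\|_* .
\end{equation}
Suppose that $\Lambda$ is $\Gamma$-dense around $Y$, with $\Gamma\ge s$ and $N=\lfloor s\Gamma/240\rfloor\ge1$. Then
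\begin{equation}\label{e:samp}
|\cJ_\mu|\le2\cJ_\mu^\Lambda+2^{1-N}\cJ^\sharp_\mu\qquad\text{on }\ U=\{y:\dist(y,Y)\le\Gamma/2\}.
\end{equation}
\end{lemma}

\noindent We first deduce the main results and then prove the two lemmas. Theorem \ref{t:sharp} is proved in appendix \ref{a:sharp}, and Theorems \ref{t:gen} and \ref{t:low} in appendix \ref{a:gen}.

\subsubsection{Proof of Theorems \ref{t:main} and \ref{t:clus}}
Theorem \ref{t:main} is the case $\bar u=u$ of Theorem \ref{t:clus}. We apply Lemma \ref{l:low} to $\mu=\us-\bar u$, with $I=I(Y)$. The test function $1$ gives
\[
E\le\big|\|u\|_1-\|\bar u\|_1\big|\le\|u-\bar u\|_* .
\]
Since $K$ is even, Proposition \ref{p:K} gives
\[
\int G_\om(x-c_j)\,d\mu(x)=\int b_\om(y-c_j)\cJ_\mu(y)\,dy .
\]
Each $c_j$ with $j\in I$ is within distance $\alpha\le W$ of $Y$, and $\sum_{j}e^{-s|y-c_j|/2}\le C$. By \eqref{e:K2}, for $|\om|\le AW$,
\[
S(\om)\le e^{CW^2}\int e^{-s\dist(y,Y)/2}|\cJ_\mu(y)|\,dy .
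\]
On $U$ we use \eqref{e:samp}. Outside $U$ the weight is at most $e^{-s\Gamma/4}$. With the notation $\cR(\mu)=\int_U\cJ^\Lambda_\mu\,dy$, we obtain from \eqref{e:low} and \eqref{e:max} that
\[
\|\mu\|_*\le e^{C_1W^2}\Big[E+\cR(\mu)+\big(2^{-N}+e^{-s\Gamma/4}\big)\|\mu\|_*\Big],
\]
where $C_1$ does not depend on $\Gamma$.

Take $\Gamma=C_2W^2/s$, which has the form \eqref{e:Gamma}. Density for a larger $\Gamma$ implies density for this one. If $C_2$ is large, Lemma \ref{l:samp} applies and the coefficient of $\|\mu\|_*$ on the right is at most $1/2$. As $\|\mu\|_*$ is finite,
\begin{equation}\label{e:abs}
\|\mu\|_*\le2e^{C_1W^2}\big[E+\cR(\us-u)+\cR(u-\bar u)\big].
\end{equation}
By \eqref{e:max}, $\cR(u-\bar u)\le e^{CW^2}\|u-\bar u\|_*$. Each sample affects $\cJ^\Lambda$ only on a ball of radius $s/2$, and $|U|\le C\Gamma^3N_s$. H\"older's inequality and \eqref{e:two} therefore give
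\begin{equation}\label{e:hold}
\cR(\us-u)\le|U|^{1-1/p}(Cs^3)^{1/p}\|\cM(\us-u)\|_p\le C\Gamma^3N_s^{1-1/p}\delta .
\end{equation}
The result follows from \eqref{e:abs} and $\|\us-u\|_*\le\|\mu\|_*+\|u-\bar u\|_*$. $\Box$

\subsubsection{Proof of Corollary \ref{c:main}}
Let $\mu=\us-u$. By \eqref{e:two}, the negative part of $\us$ satisfies
\[
2\|\us^-\|_1=\|\us\|_1-\int d\us\le-\int d\mu\le\varepsilon .
\]

For (a), convolve the indicator of $\{\dist(\cdot,Y)\ge r/2\}$ with $\phi_{r/4,2m}$. The result $f$ takes values in $[0,1]$, vanishes on $Y$, and equals $1$ where $\dist(\cdot,Y)\ge r$. By \eqref{e:moll}, $\|f\|_W\le(C\alpha/r)^{2m}$. The claim follows from $\int f\,d|\us|\le\int f\,d\mu+2\|\us^-\|_1$.

For (b), let $f_0$ equal the sign of $\mu(V_i)$ on $V_i$ and zero elsewhere, and put $f=f_0*\phi_{r/2,2m}$. Then $\|f\|_W\le(C\alpha/r)^{2m}$, and $f=f_0$ where $\dist(\cdot,Y)<r/2$. Hence
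\[
\sum_i|\mu(V_i)|\le\int f\,d\mu+2|\us|(\{\dist(\cdot,Y)\ge r/2\}),
\]
and we apply (a).

For (c), let $t=(\varepsilon/\|u\|_1)^{1/(2m)}$. Since $\|\mu\|_1\le2\|u\|_1$, we may assume $0<t\le1$. For any $r>0$, the function $f_r=f*\phi_{r,2m}$ satisfies $|f-f_r|\le r$. Applying \eqref{e:moll} to the first derivatives of $f$ gives $|\nabla^kf_r|\le(C_3m/r)^{k-1}$ for $1\le k\le2m$, with $C_3\ge1$. For $r=C_3\alpha t$ we get $\|f_r\|_W\le1+rt^{-2m}$. Thus
\[
\Big|\int f\,d\mu\Big|\le2r\|u\|_1+(1+rt^{-2m})\varepsilon\le C\alpha t\|u\|_1.\qquad\Box
\]

\subsubsection{Proof of Lemma \ref{l:low}}
Let $q=3m+n$. Let $\chi_j$ be the convolution of $\phi_{\kappa\alpha/8,q}$ with the indicator of the cube of side $\kappa\alpha/2$ centered at $c_j$. Then $\chi_j\ge0$ is supported in $Q_j$, the $\chi_j$ sum to one, and $|\nabla^k\chi_j|\le(CW)^k$ for $k\le q$. Put $\psi=\sum_{j\in I}\chi_j$, so that $0\le\psi\le1$ and $\psi=1$ on $Y$.

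\emph{Step 1: majorization.} Fix a real $f$ with $\|f\|_W\le1$. For $j\in I(Y)$, Lemma \ref{l:kergin} gives a polynomial $P_j\ge f$ that equals $f$ on $Y\cap Q_j$. For the other $j\in I$ take $P_j=1$. Since $W\alpha=m$, the same lemma gives
\[
|P_j(x+\zeta)|\le B:=e^{\sqrt2(\sqrt n+1)m},\qquad x\in Q_j,\quad\zeta\in\mathbb C^n,\quad|\zeta|\le\alpha .
\]
The function $F=\sum_{j\in I}\chi_jP_j$ equals $f$ on $Y$, and $-2B\le f-F\le(1-\psi)f\le1-\psi$. Consequently
\begin{align*}
\int(f-F)\,d\mu=\int(f-F)\,d\nu&\le\int(1-\psi)\,d\nu^++2B\|\nu^-\|_1\\
&\le2B\Big(\|\nu\|_1-\int\psi\,d\nu\Big)\le2B\Big(E-\int\psi\,d\mu\Big).
\end{align*}
With $\widetilde P_j=P_j-2B$ this reads
\begin{equation}\label{e:step1}
\int f\,d\mu\le2BE+\sum_{j\in I}\int\chi_j\widetilde P_j\,d\mu .
\end{equation}
If $\nu\ge0$ and $I\supset I(\operatorname{supp}\nu)$, the first bound on $\int(f-F)\,d\mu$ is zero. Then \eqref{e:step1} holds with $\widetilde P_j=P_j$ and with $0$ in place of $E$.

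We have gained smoothness. Only $2m$ derivatives of $f$ are bounded, but we control $q$ derivatives of $\chi_j\widetilde P_j$.

\emph{Step 2: expansion in wave packets.} Let $g_j(x)=(\chi_j\widetilde P_j)(c_j+x)\,e^{|x|^2/4}$. Because $\alpha^2\le m$, the entire function $\widetilde P_j(c_j+\zeta)e^{\zeta\cdot\zeta/4}$ is bounded by $C^m$ within distance $\alpha$ of the support of $g_j$. Cauchy's estimate bounds its derivatives of order $k\le q$ on that support by $C^m(q/\alpha)^k$. Since $q\le Cm$, Leibniz' rule gives $|\nabla^kg_j|\le C^mW^k$ for $k\le q$. The support has volume at most $\alpha^n\le C^m$, so integration by parts gives
\[
|\hat g_j(\om)|\le C^m\min\{1,(W/|\om|)^q\}.
\]
By Fourier inversion, $(\chi_j\widetilde P_j)(x)=(2\pi)^{-n}\int\hat g_j(\om)G_\om(x-c_j)\,d\om$. We substitute in \eqref{e:step1} and take the supremum over $f$, to get
\begin{equation}\label{e:step2}
\|\mu\|_*\le C^mE+C^m\int\min\{1,(W/|\om|)^q\}\,S(\om)\,d\om .
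\end{equation}

\emph{Step 3: removal of the high frequencies.} Let $|\om|\ge W$. For $|\zeta|\le m/|\om|\le\alpha$ we have $|G_\om(x+\zeta)|\le e^{m+\alpha^2/4-|x|^2/8}$. Cauchy's estimate gives
\[
|\nabla^kG_\om(x)|\le C^m|\om|^ke^{-|x|^2/8},\qquad k\le2m .
\]
Now $S(\om)$ is the integral of $\sum_{j\in I}\sigma_jG_\om(\cdot-c_j)$ against $\mu$, for suitable $|\sigma_j|=1$. Also $\sum_je^{-|x-c_j|^2/8}\le C$. Therefore
\[
S(\om)\le C^m(|\om|/W)^{2m}\|\mu\|_*,
\]
with a constant that does not depend on $I$. For $A\ge1$, the region $|\om|>AW$ contributes to \eqref{e:step2} at most
\[
C^m\|\mu\|_*\int_{|\om|>AW}(W/|\om|)^{m+n}\,d\om\le C^mW^nA^{-m}\|\mu\|_*\le(C_4/A)^m\|\mu\|_* ,
\]
where $C_4\ge1$ does not depend on $A$. We take $A=2C_4$ and move this term to the left. The remaining region has volume at most $C(AW)^n\le C^m$, and \eqref{e:low} follows. $\Box$

\subsubsection{Proof of Lemma \ref{l:samp}}
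Enumerate a countable dense subset of $\{|\zeta|\le s\}$, and let $\zeta(y)$ be its first element with $|\cJ_\mu(y+\zeta)|\ge\cJ_\mu^\sharp(y)/2$. This choice is measurable. For a suitable measurable $\sigma$ with $|\sigma|=1$,
\[
\int\cJ^\sharp_\mu\,dy\le2\int f\,d\mu,\qquad f(x)=\int\sigma(y)K(y+\zeta(y)-x)\,dy .
\]
By \eqref{e:K1} and Cauchy's estimate with radius $s$,
\[
W^{-k}|\nabla^kf|\le Ce^{2s^2}k!\,(Ws)^{-k}\le Ce^{2s^2}(2\alpha/s)^k,\qquad k\le2m .
\]
The last factor is at most $4^m$ in the narrowband regime. In the broadband regime it is at most $(C\alpha)^{2m}$, and $m\log\alpha\le W^2$ by \eqref{e:alpha}. This proves \eqref{e:max}.

Let $y\in U$ and let $P$ be the Taylor polynomial of degree $N$ of $\cJ_\mu$ at $y$. By Cauchy's estimate, $|\cJ_\mu-P|\le2^{-N}\cJ^\sharp_\mu(y)$ on the real ball of radius $s/2$ about $y$. This ball lies within distance $\Gamma$ of $Y$, so each of its points is within $1/\Gamma\le(s/2)/(120N)$ of $\Lambda$. Lemma \ref{l:norm}, rescaled to the ball, gives
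\[
|\cJ_\mu(y)|=|P(y)|\le2\cJ^\Lambda_\mu(y)+2^{1-N}\cJ_\mu^\sharp(y).\qquad\Box
\]

\section{Summary}\label{s:sum}
In the CINT model of \cite{BK}, $l_1$ optimization recovers any finite set of sources exactly from sufficiently dense samples of the image. The sampling rate and the sensitivity to noise are set by the number of sources per resolution cell. The resolution exponent, the form of the stability constant and the order of the narrowband sampling step are optimal, in the sense of Theorem \ref{t:sharp}. The key inequality does not involve the kernel, so it also applies to other blurs and dimensions. We have not computed numerical values of the constants, and we do not know whether the broadband rate $\Gamma=CW^2$ is optimal. The random fluctuations of the image enter only through $\delta$, and we have not estimated them.

\appendix
\section{Proof of Proposition \ref{p:K}}\label{a:K}
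In the narrowband regime, $|K(x+\zeta)|\le e^{-|x|^2/4+|\zeta|^2/2}$, which gives \eqref{e:K1}.

In the broadband regime let $\eta\in\RR^3$ with $|\eta|\le2s=\theta/10$. Since $\beta(x)\ge\sqrt2|x'|/\theta$, the polynomial extension of $\beta$ satisfies
\begin{equation}\label{e:beta}
\Big|\frac{\beta(x+i\eta)}{\beta(x)}-1\Big|\le\frac{|\eta|}{\sqrt2\,\theta}+\frac{|\eta|^2}{2\theta^2}<0.08,\qquad\text{so}\qquad\Big|\frac{\beta(x)}{\beta(x+i\eta)}-1\Big|<0.1 .
\end{equation}
Thus $\operatorname{Re}\beta>0$ and $K$ is holomorphic near the strip. Moreover,
\[
\operatorname{Re}\frac{(x_3+i\eta_3)^2}{\beta(x+i\eta)}\ge\frac{0.9\,x_3^2}{\beta(x)}-1.1\,\eta_3^2,\qquad\text{so}\qquad|K(x+i\eta)|\le C\exp\Big[-\frac{|x'|^2}2-\frac{0.45\,x_3^2}{\beta(x)}\Big].
\]
Because $|x'|^2/4=\theta^2(\beta-1)/2$, we have $|x'|^2/4+0.45\,x_3^2/\beta\ge\sqrt{0.9}\,\theta|x_3|-\theta^2/2$. This gives \eqref{e:K1}.

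To find the Fourier transform of the broadband kernel, we integrate first in $x_3$. The result, $\sqrt{2\pi}\exp[-|x'|^2/2-\beta(x)\xi_3^2/2]$, is Gaussian in $x'$. Hence
\[
\hat K(\xi)=\frac{(2\pi)^{3/2}}{\gamma(\xi)}\exp\Big[-\frac{\xi_3^2}2-\frac{|\xi'|^2}{2\gamma(\xi)}\Big],\qquad\gamma(\xi)=1+\frac{\xi_3^2}{2\theta^2}.
\]
The bounds \eqref{e:beta} also hold for $\gamma$. In the narrowband regime the same formula holds with $\gamma=1$. In both cases $1/\hat K$ is holomorphic near the strip $|\eta|\le s$, and $|1/\hat K(\xi+i\eta)|\le Ce^{3|\xi|^2/4}$ there.

Finally, $\hat G_\om(\xi)=(4\pi)^{3/2}e^{-|\xi-\om|^2}$ and $|\xi-\om|^2\ge\frac78|\xi|^2-7|\om|^2$. So $\hat b_\om=\hat G_\om/\hat K$ satisfies
\[
|\hat b_\om(\xi+i\eta)|\le Ce^{s^2+7|\om|^2-|\xi|^2/8},\qquad|\eta|\le s .
\]
Shifting the contour in the inversion formula by $isy/|y|$ gives \eqref{e:K2}. $\Box$

\section{Two lemmas on polynomials}
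\begin{lemma}\label{l:kergin}
Let $f$ be real with $\|f\|_W\le1$, and let $y_1,\dots,y_k\in\RR^n$, where $1\le k\le m$. There is a real polynomial $P\ge f$ with $P(y_i)=f(y_i)$ for all $i$ and
\[
|P(\zeta)|\le\exp\big(\sqrt2\,W\max_i|\zeta-y_i|\big),\qquad\zeta\in\mathbb C^n .
\]
\end{lemma}

\begin{proof}
We use the formula of Micchelli and Milman \cite{MM}. Write $\int_{[x_0,\dots,x_l]}g$ for the integral of $g(x_0+\sum_{i=1}^lt_i(x_i-x_0))$ over the simplex $\{t_i\ge0,\ \sum t_i\le1\}$, which has volume $1/l!$. For $l=0$ this means $g(x_0)$. The fundamental theorem of calculus, along the direction $x-x_l$, gives
\[
\int_{[x_0,\dots,x_{l-1},x]}g=\int_{[x_0,\dots,x_l]}g+\int_{[x_0,\dots,x_l,x]}\nabla g\cdot(x-x_l).
\]
Let $x_0,\dots,x_{2k-1}$ list each $y_i$ twice. Iterating the identity gives $f=P_0+\rho$, where
\begin{align*}
P_0(x)&=\sum_{l=0}^{2k-1}\int_{[x_0,\dots,x_l]}\nabla^lf\,[x-x_0,\dots,x-x_{l-1}],\\
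\rho(x)&=\int_{[x_0,\dots,x_{2k-1},x]}\nabla^{2k}f\,[x-x_0,\dots,x-x_{2k-1}].
\end{align*}
Here $P_0$ is the Kergin polynomial, and
\[
|\rho(x)|\le P_1(x):=\frac{W^{2k}}{(2k)!}\prod_{i=1}^k|x-y_i|^2 .
\]
The polynomial $P=P_0+P_1$ therefore majorizes $f$ and equals it at each $y_i$. Let $t=\max_i|\zeta-y_i|$. Splitting each argument into real and imaginary parts bounds the $l$-th term of $P_0(\zeta)$ by $(\sqrt2Wt)^l/l!$. Also $|P_1(\zeta)|\le(Wt)^{2k}/(2k)!$. The sum is at most $e^{\sqrt2Wt}$.
\end{proof}

The next lemma follows the norming set argument of \cite{JSW}, with a weight that keeps the maximum away from the boundary.

\begin{lemma}\label{l:norm}
Let $P$ be a real polynomial of degree at most $N$, where $N\ge1$. Suppose that every point of the closed unit ball is within $1/(120N)$ of a finite set $Z$. Then $|P(0)|\le2\max\{|P(z)|:z\in Z,\ |z|\le1\}$.
\end{lemma}

\begin{proof}
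We may assume that $M_0=\max_{|x|\le1/2}|P|>0$. Let $Q(x)=P(x)(1-|x|^2)^N$, and let the maximum $M$ of $|Q|$ on the unit ball be attained at $x_0$. Then $M\ge(3/4)^NM_0$. Chebyshev's growth inequality on lines through the origin gives $|P|\le4^NM_0$ on the unit ball. So $|Q|\le2^{-N}M_0$ where $7/8\le|x|^2\le1$, and hence $|x_0|<0.94$.

The degree of $Q$ is at most $3N$. Bernstein's inequality, at the midpoint of segments of length $0.1$, gives $|\nabla Q|\le60NM$ for $|x|\le0.95$. A point $z\in Z$ within $1/(120N)$ of $x_0$ thus satisfies $|P(z)|\ge|Q(z)|\ge M/2\ge|P(0)|/2$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{a:sharp}
Parts (a) and (b) use finite differences, the standard source of lower bounds in super-resolution \cite{Do,MC}. Given $N\ge1$ and $r>0$, place the weight $2^{1-N}\binom Ni$ at the point $x_0+ir(0,0,1)$, for $0\le i\le N$. The even and the odd indices define probability measures $v$ and $w$, and
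\begin{equation}\label{e:fd}
|K*(v-w)|\le2^{1-N}r^N\sup|\partial_3^NK| .
\end{equation}

(a) Take $N=2m$ and let $x_0$ be the center of the ball. Then $v$ has $m+1$ atoms and $w$ has $m$. On the range of $\cM$, the function $\Phi(\bm g)=\min\{\|\nu\|_1:\cM\nu=\bm g\}$ is a norm, and $\Phi(\cM v)=1$ by Theorem \ref{t:main}. A supporting functional gives a vector $\bm\lambda$ in this range with
\[
\bm\lambda\cdot\cM v=1,\qquad\bm\lambda\cdot\cM\nu\le\|\nu\|_1\quad\text{for all }\nu .
\]
By the equivalence of norms in finite dimensions and by \eqref{e:fd}, there is $B\ge1$, independent of $r$, with
\[
\|\bm\lambda\|_2\le B,\qquad\|\cM v\|_2\le B,\qquad\|\cM(v-w)\|_2\le Br^{2m}.
\]
Let $r$ be so small that $t=4B^2r^{2m}\le1$, and put
\[
u=(1+t)w,\qquad\delta=4B^3t,\qquad\bm d=\cM v+\delta\bm\lambda/\|\bm\lambda\|_2 .
\]
The vector $\bm g=\cM(v-u)=-t\cM v+(1+t)\cM(v-w)$ satisfies $\bm\lambda\cdot\bm g\le-t/2$ and $\|\bm g\|_2\le2Bt$. Hence
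\[
\|\bm d-\cM u\|_2^2\le\delta^2-\delta t/B+4B^2t^2=\delta^2,
\]
so $\bm d$ is admissible data for $u$.

The measure $v$ is feasible. Every feasible $\nu$ has $\|\nu\|_1\ge\bm\lambda\cdot\cM\nu\ge\bm\lambda\cdot\bm d-\delta\|\bm\lambda\|_2=1$. Equality forces $\cM\nu=\cM v$, and then $\nu=v$ by Theorem \ref{t:main}. Thus $\us=v$.

(b) Take $N=\lfloor W^2\rfloor$ and $r=1/W$. An open interval of length $\alpha$ contains at most $m$ points of the progression, so both supports are regular. Since $\beta\ge1$ in \eqref{e:K}, in both regimes
\[
\sup|\partial_3^NK|\le\int|\xi|^Ne^{-\xi^2/2}\frac{d\xi}{\sqrt{2\pi}}\le\sqrt{(2N-1)!!}\le N^{N/2}\le W^N .
\]
So \eqref{e:fd} gives the first bound. The function $f(x)=\cos(\pi W(x-x_0)_3)$ has $\|f\|_W=\pi^{2m}$ and $\int f\,d(v-w)=2$, which gives the second.

(c) Consider real measures $\mu$ on $N_3+2$ points of the segment, with spacing $1/W$. The kernel factorizes, so $\cM\mu=0$ amounts to $N_3$ linear equations. Together with $\int d\mu=0$ they have a nonzero solution. Its positive and negative parts, normalized, are the two measures. $\Box$

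\section{Proof of Theorems \ref{t:gen} and \ref{t:low}}\label{a:gen}
We rescale so that the cubes in the hypotheses have side one. Then Lemma \ref{l:low} applies with $\alpha=\kappa=1$ and $W=m$. We first replace $G_\om$ by a band-limited function.

Fix a real, even Schwartz function $\varphi_0$ with $\hat\varphi_0=1$ for $|\xi|\le1$ and $\hat\varphi_0=0$ for $|\xi|\ge2$. Let $\hat\varphi(\xi)=\hat\varphi_0(\xi/(A_1m))$, where $A_1\ge\max\{2A,32\}$. For $|\om|\le Am$ put $\rho_\om=G_\om-\varphi*G_\om$.

Let $k\le2m$ and $|v|=1$. The Fourier transform of $\partial_v^k\rho_\om$ is supported in $|\xi|\ge A_1m$, where $|\xi-\om|\ge|\xi|/2$. Its derivatives of order at most $n+1$ are bounded by $Cm^{n+1}|\xi|^ke^{-|\xi|^2/8}$. On the support, $(|\xi|/m)^k\le e^{2|\xi|}\le e^{|\xi|^2/16}$. Fourier inversion gives
\[
m^{-k}|\nabla^k\rho_\om(x)|\le C^me^{-A_1^2m^2/32}(1+|x|)^{-n-1}.
\]
We sum over the lattice as in Step 3 of the proof of Lemma \ref{l:low}. The contribution of $\rho_\om$ to $S(\om)$ is at most $C^me^{-A_1^2m^2/32}\|\mu\|_*$. For a large $A_1$, depending only on $n$, it can be moved to the left in \eqref{e:low}. We obtain
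\begin{equation}\label{e:band}
\|\mu\|_*\le C^m\Big(E+\sup_{|\om|\le Am}\sum_{j\in I}\Big|\int(\varphi*G_\om)(x-c_j)\,d\mu(x)\Big|\Big),
\end{equation}
with the same convention on $E$ as in the lemma.

\subsection{General kernels}
Take $C_n=2A_1$. In case (a) let $\Sigma=Y$ and $\nu=\us$. In both cases we use \eqref{e:band} with $I=I(\Sigma)$ and without the term $E$.

Wiener's division theorem \cite[Chapter 1]{RS} states that if $\varphi,K_1\in L^1$, and $\hat\varphi$ has compact support on which $\hat K_1$ has no zeros, then $\varphi=K_1*b$ for some $b\in L^1$. We apply it to $K_1(x)=K(-x)$. With $\cJ_\mu=K*\mu$, \eqref{e:band} gives
\[
\|\mu\|_*\le\int\Psi|\cJ_\mu|\,dy,\qquad\Psi=C^m\,|b|*\sum_{j\in I}G_0(\cdot-c_j).
\]
Below, $C'$ denotes constants that depend on $K$ and $m$. The sum of Gaussians is at most $Ce^{-\dist(\cdot,\Sigma)}$. Hence $\Psi\le C'$ everywhere, and $\Psi\le\epsilon(\Gamma)$ outside $U=\{\dist(\cdot,\Sigma)\le\Gamma/2\}$. Here $\epsilon(\Gamma)$ does not depend on $\Sigma$ and tends to zero as $\Gamma\to\infty$.

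Now define
\[
\cJ^\sharp_\mu(y)=|\cJ_\mu(y)|+\sup_{|x-y|\le1}|\nabla\cJ_\mu(x)|,\qquad\cJ^\Lambda_\mu(y)=\max_{z\in\Lambda,\,|z-y|\le1}|\cJ_\mu(z)| .
\]
We argue as for \eqref{e:max}, with a measurable choice of the point $x$ and of the direction of differentiation. The decay of the derivatives of $K$ up to order $2m+1$ gives $\int\cJ^\sharp_\mu\,dy\le C'\|\mu\|_*$. For $\Gamma\ge1$, the mean value theorem gives $|\cJ_\mu|\le\cJ_\mu^\Lambda+\cJ^\sharp_\mu/\Gamma$ on $U$. Therefore
\[
\|\mu\|_*\le C'\int_U\cJ^\Lambda_\mu\,dy+C'\big(\Gamma^{-1}+\epsilon(\Gamma)\big)\|\mu\|_* .
\]
Fix $\Gamma$ so that the last coefficient is at most $1/2$. Both statements follow from H\"older's inequality as in \eqref{e:hold}, with $p=1$ in case (b). $\Box$

\subsection{Low-pass data}
For finite nonnegative measures on $\RR^n$ we may use \eqref{e:band} with $I=\mathbb Z^n$ and without the term $E$. Since $\sum_jG_0(\cdot-c_j)\le C$, it gives
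\begin{equation}\label{e:L1}
\|\mu\|_*\le C^m\|\varphi*\mu\|_{L^1(\RR^n)} .
\end{equation}
Take $C_n=A_1/\pi$ and undo the rescaling, keeping the $L^1$ norm of $\varphi$ fixed. Then \eqref{e:L1} holds with $W=f_c/C_n$, and $\hat\varphi$ vanishes for $|\xi|\ge2\pi f_c$.

Let $\mu=\nu-u$ on the torus, and apply \eqref{e:L1} to the restriction of its periodic extension to $[0,N)^n$. Since $\varphi$ decays rapidly, the norm on the right is $N^n\|\varphi*\mu\|_{L^1(\RR^n/\mathbb Z^n)}+O(N^{n-1})$. On the torus, $\varphi*\mu=\varphi*w$. Dividing by $N^n$ and letting $N\to\infty$, we find for every smooth periodic $f$ that
\[
\Big|\int f\,d\mu\Big|\le C^m\|f\|_W\|w\|_1 .
\]
Choose $f(x)=\int g(y-x)\operatorname{sign}[(g*\mu)(y)]\,dy$, so that the left side is $\|g*\mu\|_{L^1}$. This $f$ is bounded by $\|g\|_{L^1}$ and has frequencies $|l|\le f_h$. Bernstein's inequality gives $\|f\|_W\le(2\pi C_nf_h/f_c)^{2m}\|g\|_{L^1}$, and the theorem follows. $\Box$

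\begin{thebibliography}{99}\small
\bibitem{AL} M. Ancona and T. Letendre, \emph{Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields}, arXiv:2307.10659.
\bibitem{Be} T. Bendory, \emph{Robust recovery of positive stream of pulses}, arXiv:1503.08782.
\bibitem{BFG} B. Bernstein and C. Fernandez-Granda, \emph{Deconvolution of point sources: a sampling theorem and robustness guarantees}, arXiv:1707.00808.
\bibitem{BG} L. Borcea and J. Garnier, \emph{High-resolution interferometric synthetic aperture imaging in scattering media}, arXiv:1907.02514.
\bibitem{BK} L. Borcea and I. Kocyigit, \emph{Imaging in random media with convex optimization}, arXiv:1607.04625.
\bibitem{BK2} L. Borcea and I. Kocyigit, \emph{Passive array imaging in random media}, arXiv:1712.04934.
\bibitem{BPT} L. Borcea, G. Papanicolaou and C. Tsogka, \emph{Adaptive interferometric imaging in clutter and optimal illumination}, Inverse Problems, 22 (2006).
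\bibitem{CFG} E. J. Cand\`es and C. Fernandez-Granda, \emph{Towards a mathematical theory of super-resolution}, Comm. Pure Appl. Math., 67 (2014).
\bibitem{dCG} Y. de Castro and F. Gamboa, \emph{Exact reconstruction using Beurling minimal extrapolation}, J. Math. Anal. Appl., 395 (2012).
\bibitem{DDP} Q. Denoyelle, V. Duval and G. Peyr\'e, \emph{Support recovery for sparse super-resolution of positive measures}, J. Fourier Anal. Appl., 23 (2017).
\bibitem{DB} N. Diab and D. Batenkov, \emph{Spectra of multivariate Vandermonde matrices and min-max error bounds for the high-dimensional super-resolution problem}, arXiv:2610.24670.
\bibitem{Do} D. L. Donoho, \emph{Superresolution via sparsity constraints}, SIAM J. Math. Anal., 23 (1992).
\bibitem{EBT} A. Eftekhari, T. Bendory and G. Tang, \emph{Stable super-resolution of images: theoretical study}, Inf. Inference, 10 (2021).
\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.
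\bibitem{JSW} K. Jetter, J. St\"ockler and J. D. Ward, \emph{Error estimates for scattered data interpolation on spheres}, Math. Comp., 68 (1999).
\bibitem{Ke} P. Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory, 29 (1980).
\bibitem{KR} B. Kurmanbek and E. Robeva, \emph{Multivariate super-resolution without separation}, arXiv:2210.09979.
\bibitem{MBF} J. McDonald, B. Bernstein and C. Fernandez-Granda, \emph{A sampling theorem for deconvolution in two dimensions}, arXiv:2003.13784.
\bibitem{MM} C. A. Micchelli and P. Milman, \emph{A formula for Kergin interpolation in $R^k$}, J. Approx. Theory, 29 (1980).
\bibitem{Mo} V. I. Morgenshtern, \emph{Super-resolution of positive sources on an arbitrarily fine grid}, arXiv:2005.06756.
\bibitem{MC} V. I. Morgenshtern and E. J. Cand\`es, \emph{Super-resolution of positive sources: the discrete setup}, arXiv:1504.00717.
\bibitem{PP} C. Poon and G. Peyr\'e, \emph{Multi-dimensional sparse super-resolution}, arXiv:1709.03157.
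\bibitem{RS} H. Reiter and J. D. Stegeman, \emph{Classical Harmonic Analysis and Locally Compact Groups}, 2nd ed., Oxford University Press, 2000.
\bibitem{SRR} G. Schiebinger, E. Robeva and B. Recht, \emph{Superresolution without separation}, Inf. Inference, 7 (2018).
\bibitem{To} N. Tokmagambetov, \emph{Optimal measurement counts and collision conditioning for planar biharmonic point defects}, arXiv:2611.40819.
\bibitem{WY} Y. Wu and P. Yang, \emph{Optimal estimation of Gaussian mixtures via denoised method of moments}, Ann. Statist., 48 (2020).
\end{thebibliography}
\end{document}
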